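\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{itemcounter}
\numberwithin{itemcounter}{section}

\newtheorem{thm}[itemcounter]{Theorem}
\newtheorem{lem}[itemcounter]{Lemma}
\newtheorem{defi}[itemcounter]{Definition}
\newtheorem{prop}[itemcounter]{Proposition}
\newtheorem{cor}[itemcounter]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Epi}{\mathop{\rm Epi}\nolimits}
\newcommand{\Loc}{\mathop{\rm Loc}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\title{On the isomorphism problem for virtually free pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finitely generated virtually free pro-$p$ group, for any prime $p$. We prove that the ring $\ZZ_p[[G]]$ determines $G$ among all pro-$p$ groups. This extends the theorem of Roggenkamp and Scott and of Weiss on finite $p$-groups.
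\end{abstract}

\section{Introduction}

Let $p$ be a prime and $G$ a pro-$p$ group. The completed group algebra of $G$ is
\begin{align*}
\ZZ_p[[G]]:=\varprojlim_U\ZZ_p[G/U],
\end{align*}
where $U$ runs over the open normal subgroups of $G$. The isomorphism problem for pro-$p$ groups asks whether $\ZZ_p[[G]]\cong\ZZ_p[[H]]$ forces $G\cong H$. We say that $G$ is virtually free if it has an open subgroup that is a free pro-$p$ group. The finitely generated virtually free pro-$p$ groups are precisely the fundamental pro-$p$ groups of finite graphs of finite $p$-groups~\cite{hz13}.

For finite $p$-groups the problem was solved by Roggenkamp and Scott~\cite{rs87}. Weiss~\cite{we88} went on to show that every finite group of augmentation one units is conjugate to a subgroup of $G$. The infinite case does not follow by taking limits, because an isomorphism of completed group algebras need not respect the quotients $\ZZ_p[G/U]$. This can already be seen for $G=\ZZ_p$, where the algebra is a power series ring. We prove the following (a more precise statement is Theorem~\ref{thm:main}).

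\begin{thm*}
Let $G$ be a finitely generated virtually free pro-$p$ group and $H$ any pro-$p$ group. If $\ZZ_p[[G]]$ and $\ZZ_p[[H]]$ are isomorphic as rings, then $G\cong H$.
\end{thm*}

This contains the solution for finite $p$-groups, on which it depends, and the easy case of free pro-$p$ groups of finite rank. We know of no published treatment of the infinite virtually free groups with torsion. It follows that the integral group ring of a finitely generated virtually free discrete group determines all the finite nilpotent quotients of that group (Corollary~\ref{cor:discrete}). One cannot replace $\ZZ_p$ by $\FF_p$ in general, by the finite $2$-groups of Garc\'ia-Lucas, Margolis and del R\'io~\cite{gmr22}. We stress that our result is for virtually free groups only. We do not settle the problem for arbitrary finitely generated pro-$p$ groups.

For finite $p$-groups the two groups are conjugate in the unit group. This fails in our setting, and in fact there may be no isomorphism $G\to H$ that agrees with the given ring isomorphism even on abelianisations (Proposition~\ref{prop:example}). We therefore obtain our isomorphism indirectly, by counting homomorphisms to finite $p$-groups. Recognising a structure by such counts goes back to Lov\'asz~\cite{lo67}, and was applied to modular group algebras by Sakurai~\cite{sa20}. Counting along a graph of groups is familiar from subgroup growth, see M\"uller~\cite{mu91}. We show that the count depends only on the conjugation maps between finite subgroups and on an Euler class, and that both can be read off from the algebra. The Euler class is the pro-$p$ analogue of the equivariant Euler characteristic of a proper action, for which see L\"uck~\cite{lu05}.

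We fix some conventions. Subgroups of profinite groups are closed and homomorphisms between them are continuous. We write $g^u:=u^{-1}gu$. Two homomorphisms $f,f':S\to X$ are conjugate in $X$ if there is one $x\in X$ with $f'(s)=f(s)^x$, for all $s\in S$. The set of surjective homomorphisms $G\to X$ is denoted by $\Epi(G,X)$. We set $\Lambda:=\ZZ_p[[G]]$, with augmentation $\varepsilon:\Lambda\to\ZZ_p$, augmentation ideal $I$ and unique maximal ideal $J:=I+p\Lambda$. The group $V:=1+I$ of augmentation one units is a pro-$p$ group. Modules are left modules, and $M^S$ is the set of points of a module $M$ fixed by a subgroup $S\leq V$.

In $\S$\ref{sec:finite} we use Weiss' theorem to describe the finite subgroups of $V$. Graphs of groups and the Euler class are the subject of $\S$\ref{sec:euler}. The count of homomorphisms is carried out in $\S$\ref{sec:count}, and $\S$\ref{sec:main} contains the main theorem, its application to discrete groups and the example mentioned above.

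\section{Group bases and finite subgroups of $V$}\label{sec:finite}

\begin{defi}
A group basis of $\Lambda$ is a subgroup $H\leq V$ for which the induced map $\ZZ_p[[H]]\to\Lambda$ is an isomorphism of topological algebras.
\end{defi}

If $H$ is a group basis, then $\varepsilon$ is also the augmentation of $\ZZ_p[[H]]$. So $I$, $J$ and $V$ do not depend on the choice of group basis.

\begin{lem}\label{lem:normalise}
Let $G$ be finitely generated and let $H$ be a pro-$p$ group such that $\ZZ_p[[H]]$ is isomorphic to $\Lambda$ as a ring. Then $H$ is finitely generated and isomorphic to a group basis of $\Lambda$.
\end{lem}

\begin{proof}
If $g_1,\dots,g_d$ generate $G$, then $p,g_1-1,\dots,g_d-1$ generate $J$ as a left ideal. Each $J^n$ is then a finitely generated left ideal of finite index, and so is open. Every open ideal contains a power of $J$, so the topology of $\Lambda$ is the $J$-adic one.

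Let $\phi:\ZZ_p[[H]]\to\Lambda$ be a ring isomorphism and $J_H$ the maximal ideal of $\ZZ_p[[H]]$. Then $J_H/J_H^2\cong J/J^2$ is finite. It maps onto the Frattini quotient of $H$, so $H$ is finitely generated and $\ZZ_p[[H]]$ has the $J_H$-adic topology. Therefore $\phi$ is a homeomorphism, and hence $\ZZ_p$-linear.

Now $\lambda:=\varepsilon\circ\phi$ restricts to a homomorphism $H\to1+p\ZZ_p$. So $h\mapsto\lambda(h)^{-1}h$ extends to an automorphism of $\ZZ_p[[H]]$. Its composite with $\phi$ sends $H$ onto a group basis.
\end{proof}

We need the following result of Weiss~\cite[Theorem 1]{we88}.

\begin{thm}\label{thm:weiss}
Let $P$ be a finite $p$-group. Every finite $p$-subgroup of the group of augmentation one units of $\ZZ_pP$ is conjugate, in that group, to a subgroup of $P$.
\end{thm}

The next lemma holds for all pro-$p$ groups. Its second part is the fixed point argument of Coleman~\cite{co64}.

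\begin{lem}\label{lem:fusion}
Let $H$ be a group basis of $\Lambda$ and $S$ a finite subgroup of $V$.
\begin{enumerate}
\item There exists $u\in V$ such that $S^u\leq H$.
\item If $f,f':S\to H$ are conjugate in $V$, then they are conjugate in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
As $V$ is a pro-$p$ group, $S$ is a $p$-group. Throughout the proof $U$ is an open normal subgroup of $H$.
\begin{enumerate}
\item Let $Y_U$ be the set of $u\in V$ such that the image of $S^u$ in $\ZZ_p[H/U]$ lies in $H/U$. This set is closed. Since $V$ maps onto the augmentation one units of $\ZZ_p[H/U]$, it is non-empty by Theorem~\ref{thm:weiss}. Also $Y_{U'}\subseteq Y_U$ whenever $U'\leq U$. By compactness there is some $u$ lying in every $Y_U$, and then $S^u\leq\varprojlim H/U=H$.

\item Suppose $f'(s)=f(s)^u$, for all $s\in S$. Then $u$ is fixed by the right action $x\mapsto f(s)^{-1}xf'(s)$ of $S$ on $\Lambda$. This action induces a permutation of the basis $H/U$ of $\ZZ_p[H/U]$. The coefficients of the image of $u$ are constant on orbits and have sum $1$. Every non-trivial orbit has length divisible by $p$, so $S$ has a fixed point on $H/U$. By compactness it has a fixed point $h\in H$, and then $f'(s)=f(s)^h$, for all $s\in S$.\qedhere
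\end{enumerate}
\end{proof}

For a finite subgroup $S\leq V$ we set
\begin{align*}
M_S:=\Lambda\Big/\sum_{s\in S}\Lambda(s-1).
\end{align*}
The augmentation induces a map $\varepsilon:M_S\to\ZZ_p$, and $M_S/JM_S\cong\FF_p$. If $S$ lies in a group basis $H$, then $M_S$ is the permutation module $\ZZ_p[[H/S]]$. For $u\in V$, right multiplication by $u$ induces an isomorphism $M_S\cong M_{S^u}$.

For a finitely generated $\Lambda$-module $M$, let $m_S(M)$ be the dimension over $\FF_p$ of the image of $M^S$ in $M/JM$. Then $m_S$ is additive on direct sums. Since $V$ acts trivially on $M/JM$, it depends only on the conjugacy class of $S$ in $V$.

\begin{lem}\label{lem:marks}
Let $S$ and $T$ be finite subgroups of $V$. Then $m_S(M_T)=1$ if $S$ is conjugate in $V$ to a subgroup of $T$, and $m_S(M_T)=0$ otherwise.
\end{lem}

\begin{proof}
If $S^u\leq T$, then $su=us^u$ shows that the image of $u$ in $M_T$ is fixed by $S$. This element has augmentation $1$, so $m_S(M_T)=1$.

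Suppose $S$ is not conjugate to a subgroup of $T$. By part (1) of Lemma~\ref{lem:fusion} we may assume that $S,T\leq G$, so that $M_T=\ZZ_p[[G/T]]$. Now $S$ has no fixed point on $G/T$. By compactness it has none on $G/TU$, for some open normal subgroup $U$ of $G$. All orbits of $S$ on $G/TU$ then have length divisible by $p$. Therefore every element of $M_T^S$ has augmentation in $p\ZZ_p$, and so lies in $JM_T$.
\end{proof}

\section{Splittings and their Euler classes}\label{sec:euler}

We first describe fundamental pro-$p$ groups of graphs of finite $p$-groups in the form in which we use them.

\begin{defi}\label{def:splitting}
A splitting of $G$ consists of
\begin{enumerate}
\item a finite connected graph, in which an edge $e$ runs from $o(e)$ to $\tau(e)$, together with a spanning tree,
\item a finite subgroup $G_v\leq G$, for each vertex $v$,
\item a subgroup $G_e\leq G_{o(e)}$ and an element $t_e\in G$ with $G_e^{t_e}\leq G_{\tau(e)}$, for each edge $e$, where $t_e=1$ if $e$ is in the tree.
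\end{enumerate}
These are required to satisfy the following universal property. For every finite $p$-group $X$, the map $f\mapsto((f|_{G_v})_v,(f(t_e))_e)$ is a bijection from $\Hom(G,X)$ to the set of tuples $((f_v)_v,(x_e)_e)$, with $f_v\in\Hom(G_v,X)$ and $x_e\in X$, such that $x_e=1$ for $e$ in the tree and
\begin{align}\label{algn:edge}
f_{o(e)}(g)^{x_e}=f_{\tau(e)}(g^{t_e}),
\end{align}
for all edges $e$ and all $g\in G_e$.
\end{defi}

In other words, $G$ is the fundamental pro-$p$ group of a finite graph of finite $p$-groups whose vertex groups embed in $G$. In particular $G$ is finitely generated. We collect the known results that we need.

\begin{prop}\label{prop:trees}$ $
\begin{enumerate}
\item Every finitely generated virtually free pro-$p$ group has a splitting.
\item Given a splitting of $G$, every finite subgroup of $G$ is conjugate in $G$ to a subgroup of some $G_v$.
\item Given a splitting of $G$, there is an exact sequence of $\Lambda$-modules
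\begin{align}\label{algn:res}
0\to\bigoplus_eM_{G_e}\to\bigoplus_vM_{G_v}\to\ZZ_p\to0,
\end{align}
in which the map onto $\ZZ_p$ is $\varepsilon$ on each summand.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the theorem of Herfort and Zalesskii~\cite[Theorem 1.1]{hz13}, and part (2) is~\cite[Theorem 7.1.2]{ri17}.

For part (3), the standard graph of the splitting has vertex space $\bigsqcup_vG/G_v$ and edge space $\bigsqcup_eG/G_e$. By a theorem of Zalesskii and Mel'nikov it is a pro-$p$ tree, see~\cite[Chapter 6]{ri17}. This means that its augmented chain complex~(\ref{algn:res}) is exact after reduction modulo $p$. The terms of the complex are $\ZZ_p$-torsion-free, so multiplication by $p$ is bijective on its homology groups. These are pro-$p$ groups, and so they vanish.
\end{proof}

\begin{lem}\label{lem:vfree}
If $G$ has a splitting, then every group basis $H$ of $\Lambda$ is finitely generated and virtually free. In particular, $H$ has a splitting.
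\end{lem}

\begin{proof}
Finite generation follows from Lemma~\ref{lem:normalise}. By part (1) of Lemma~\ref{lem:fusion}, each of the finitely many modules $M_{G_v}$ and $M_{G_e}$ is isomorphic to $\ZZ_p[[H/S]]$, for some finite subgroup $S\leq H$. Choose an open normal subgroup $U$ of $H$ meeting each of these subgroups trivially. Then $U$ acts freely on each $H/S$, with finitely many orbits. So~(\ref{algn:res}) is a free resolution of the trivial $\ZZ_p[[U]]$-module and
\begin{align*}
H^2(U,\FF_p)=\Ext^2_{\ZZ_p[[U]]}(\ZZ_p,\FF_p)=0.
\end{align*}
Therefore $U$ is a free pro-$p$ group~\cite[Theorem 7.7.4]{rz10}. The last statement is part (1) of Proposition~\ref{prop:trees}.
\end{proof}

Let $\cC$ be the set of conjugacy classes of finite subgroups of $V$, and let $[S]\in\cC$ be the class of $S$. The Euler class of a splitting of a group basis $H$ is the element
\begin{align*}
\sum_v[H_v]-\sum_e[H_e]
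\end{align*}
of the free abelian group $\ZZ\cC$. We now show that it is an invariant of the augmented algebra.

\begin{lem}\label{lem:euler}
Any two splittings, of any two group bases $G$ and $H$ of $\Lambda$, have the same Euler class.
\end{lem}

\begin{proof}
Write the sequences~(\ref{algn:res}) for the splittings of $G$ and $H$ as
\begin{align*}
0\to P_1\to P_0\xrightarrow{\pi}\ZZ_p\to0&&\text{and}&&0\to P_1'\to P_0'\xrightarrow{\pi'}\ZZ_p\to0.
\end{align*}
We argue as in Schanuel's lemma. Let $v$ be a vertex of the splitting of $G$. By part (1) of Lemma~\ref{lem:fusion} and part (2) of Proposition~\ref{prop:trees}, there exist $u\in V$ and a vertex $w$ of the splitting of $H$ such that $G_v^u\leq H_w$. The image of $u$ in $M_{H_w}$ is fixed by $G_v$ and has augmentation $1$. It therefore defines a homomorphism $M_{G_v}\to M_{H_w}$ commuting with $\varepsilon$. Summing over $v$ gives $\alpha:P_0\to P_0'$ with $\pi'\alpha=\pi$. By symmetry there is also $\alpha':P_0'\to P_0$ with $\pi\alpha'=\pi'$.

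Now set
\begin{align*}
E:=\{(a,a')\in P_0\oplus P_0'\mid\pi(a)=\pi'(a')\}.
\end{align*}
The projection $E\to P_0$ has kernel $P_1'$ and is split by $a\mapsto(a,\alpha(a))$. Likewise the projection $E\to P_0'$ is split with kernel $P_1$. Therefore
\begin{align}\label{algn:schanuel}
P_0\oplus P_1'\cong P_0'\oplus P_1.
\end{align}

Let $\sum_{[T]}n_T[T]$ be the difference of the two Euler classes. Applying $m_S$ to~(\ref{algn:schanuel}) gives
\begin{align*}
\sum_{[T]}n_Tm_S(M_T)=0,
\end{align*}
for every finite $S\leq V$. If some $n_T$ is non-zero, take $S$ of largest order with $n_S\neq0$. By Lemma~\ref{lem:marks} the sum then equals $n_S$, a contradiction.
\end{proof}

\section{Counting homomorphisms}\label{sec:count}

In this section we assume that $G$ has a splitting, and $\chi\in\ZZ\cC$ denotes the common Euler class of Lemma~\ref{lem:euler}. We let $X$ be a finite $p$-group. We sort the homomorphisms from a group basis to $X$ according to their restrictions to finite subgroups.

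\begin{defi}
Let $K$ be a subgroup of $V$. A local homomorphism from $K$ to $X$ is a family $c=(c_S)$, indexed by the finite subgroups $S$ of $K$, with the following properties.
\begin{enumerate}
\item Each $c_S$ is a conjugacy class of homomorphisms $S\to X$.
\item If $u\in K$, $S^u\leq T$ and $f\in c_T$, then $s\mapsto f(s^u)$ belongs to $c_S$.
\end{enumerate}
We denote the set of these by $\Loc(K,X)$.
\end{defi}

A homomorphism $K\to X$ gives an element of $\Loc(K,X)$ by restriction to finite subgroups. A homomorphism $X\to X'$ induces a map $\Loc(K,X)\to\Loc(K,X')$ by composition.

\begin{lem}\label{lem:local}
For any group basis $H$, restriction is a bijection
\begin{align*}
\Loc(V,X)\to\Loc(H,X).
\end{align*}
\end{lem}

\begin{proof}
Let $c\in\Loc(H,X)$ and let $S\leq V$ be finite. By part (1) of Lemma~\ref{lem:fusion}, we can choose $u\in V$ with $S^u\leq H$. Any extension $\tilde{c}$ of $c$ to $V$ must have $\tilde{c}_S$ equal to the class of $s\mapsto f(s^u)$, where $f\in c_{S^u}$. This proves injectivity.

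For surjectivity we take this as the definition of $\tilde{c}_S$. If also $S^{u'}\leq H$, then $s\mapsto s^u$ and $s\mapsto s^{u'}$ are conjugate in $H$, by part (2) of Lemma~\ref{lem:fusion}. So $\tilde{c}_S$ is independent of $u$, and taking $u=1$ shows that $\tilde{c}$ extends $c$. Finally, suppose $S^w\leq T$, for some $w\in V$, and choose $u\in V$ with $T^u\leq H$. Computing $\tilde{c}_T$ with $u$ and $\tilde{c}_S$ with $wu$ shows that $\tilde{c}$ has property (2).
\end{proof}

For $c\in\Loc(V,X)$ and a group basis $H$ we set
\begin{align*}
\Hom_c(H,X):=\{f\in\Hom(H,X)\mid f|_S\in c_S\text{ for all finite }S\leq H\}
\end{align*}
and $\Epi_c(H,X):=\Hom_c(H,X)\cap\Epi(H,X)$. By Lemma~\ref{lem:local}, each homomorphism $H\to X$ lies in $\Hom_c(H,X)$ for exactly one $c$, which we call its type. The set of possible types, $\Loc(V,X)$, is the same for all group bases.

For a finite subgroup $S\leq V$, set $z_c(S):=|C_X(f(S))|$, where $f\in c_S$. Then $|c_S|=|X|/z_c(S)$. This number depends only on $[S]$, so $z_c$ extends to a group homomorphism $\ZZ\cC\to\mathbb{Q}^\times$.

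\begin{prop}\label{prop:count}
For any group basis $H$ and any $c\in\Loc(V,X)$,
\begin{align*}
|\Hom_c(H,X)|=\frac{|X|}{z_c(\chi)}.
\end{align*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:vfree} we can fix a splitting of $H$. By part (2) of Proposition~\ref{prop:trees}, a homomorphism $f:H\to X$ has type $c$ if and only if $f|_{H_v}\in c_{H_v}$, for every vertex $v$. So we must count the tuples of Definition~\ref{def:splitting} in which each $f_v$ lies in $c_{H_v}$.

We first choose the $f_v$'s, working outwards along the spanning tree from a vertex $v_0$. There are $|X|/z_c(H_{v_0})$ choices for $f_{v_0}$. Suppose an edge $e$ of the tree joins a vertex $v$, for which $f_v$ has been chosen, to a new vertex $w$. Then $H_e\leq H_v\cap H_w$, and~(\ref{algn:edge}) says that $f_w$ and $f_v$ agree on $H_e$. Now $f_v|_{H_e}\in c_{H_e}$, and restriction $c_{H_w}\to c_{H_e}$ is an equivariant map of transitive $X$-sets. All its fibres therefore have size
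\begin{align*}
\frac{|c_{H_w}|}{|c_{H_e}|}=\frac{z_c(H_e)}{z_c(H_w)},
\end{align*}
and this is the number of choices for $f_w$.

Next let $e$ be an edge outside the tree. The homomorphisms
\begin{align*}
g\mapsto f_{o(e)}(g)&&\text{and}&&g\mapsto f_{\tau(e)}(g^{t_e})
\end{align*}
from $H_e$ to $X$ both belong to $c_{H_e}$. The elements $x_e$ satisfying~(\ref{algn:edge}) thus form a coset of the centraliser of $f_{o(e)}(H_e)$, and there are $z_c(H_e)$ of them. Multiplying the numbers of choices gives
\begin{align*}
|\Hom_c(H,X)|=|X|\,\frac{\prod_ez_c(H_e)}{\prod_vz_c(H_v)}.
\end{align*}
By Lemma~\ref{lem:euler} this is $|X|/z_c(\chi)$.
\end{proof}

\begin{cor}\label{cor:epi}
For any group basis $H$ and any $c\in\Loc(V,X)$,
\begin{align*}
|\Epi_c(G,X)|=|\Epi_c(H,X)|.
\end{align*}
\end{cor}

\begin{proof}
We use induction on $|X|$. For a subgroup $Y\leq X$ and $c'\in\Loc(V,Y)$, write $c'\mapsto c$ if the inclusion $Y\to X$ sends $c'$ to $c$. If $f:H\to Y$ has type $c'$, then its composite with the inclusion has type $c$ precisely when $c'\mapsto c$. Sorting homomorphisms by their image, we get
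\begin{align*}
|\Hom_c(H,X)|=|\Epi_c(H,X)|+\sum_{Y<X}\ \sum_{c'\mapsto c}|\Epi_{c'}(H,Y)|,
\end{align*}
where only finitely many terms are non-zero. The same formula holds with $G$ in place of $H$. The left hand sides agree by Proposition~\ref{prop:count} and the double sums agree by induction.
\end{proof}

\section{The main theorem}\label{sec:main}

By Lemma~\ref{lem:normalise}, the theorem of the introduction is a consequence of the following.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated virtually free pro-$p$ group and $H$ a group basis of $\ZZ_p[[G]]$. Then there is an isomorphism $\theta:G\to H$ with the following property. For every finite subgroup $S\leq G$ there exists $u\in V$ such that $\theta(s)=s^u$, for all $s\in S$.
\end{thm}

\begin{proof}
By part (1) of Proposition~\ref{prop:trees} and Lemma~\ref{lem:vfree}, both $G$ and $H$ have splittings. For an open normal subgroup $U$ of $H$, let $c^U\in\Loc(V,H/U)$ be the type of the quotient map $H\to H/U$, and set
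\begin{align*}
E_U:=\Epi_{c^U}(G,H/U).
\end{align*}
This set is finite, and by Corollary~\ref{cor:epi} it is non-empty. If $U'\leq U$, then $H/U'\to H/U$ sends $c^{U'}$ to $c^U$ and so induces a map $E_{U'}\to E_U$. An inverse limit of non-empty finite sets is non-empty. An element of $\varprojlim E_U$ is a homomorphism $\theta:G\to H$ with dense image, and so $\theta$ is surjective.

Exchanging the roles of $G$ and $H$ gives a surjection $\theta':H\to G$. A surjective endomorphism of a finitely generated profinite group is injective~\cite[Proposition 2.5.2]{rz10}. Applying this to $\theta'\theta$ shows that $\theta$ is an isomorphism.

Finally, let $S\leq G$ be finite and choose $w\in V$ with $S^w\leq H$. For each $U$, the reductions modulo $U$ of $\theta|_S$ and of $s\mapsto s^w$ both lie in $c^U_S$, and so are conjugate in $H/U$. By compactness there exists $h\in H$ with $\theta(s)=s^{wh}$, for all $s\in S$.
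\end{proof}

We now turn to discrete groups. For a group $\Gamma$ we write $\Gamma_p$ for its pro-$p$ completion.

\begin{cor}\label{cor:discrete}
Let $\Gamma$ be a finitely generated virtually free discrete group and $\Gamma'$ any group with $\ZZ\Gamma\cong\ZZ\Gamma'$. Then $\Gamma_p\cong\Gamma'_p$, for every prime $p$. In particular, $\Gamma$ and $\Gamma'$ have the same finite nilpotent quotients.
\end{cor}

\begin{proof}
The ring $\ZZ\Gamma'$ is finitely generated, and the supports of a finite set of ring generators generate $\Gamma'$. So $\Gamma'$ is finitely generated. After twisting by a homomorphism $\Gamma\to\{\pm1\}$, we may assume that the ring isomorphism preserves augmentations. Completing at the ideal generated by $p$ and the augmentation ideal then gives $\ZZ_p[[\Gamma_p]]\cong\ZZ_p[[\Gamma'_p]]$.

By~\cite{kps73}, $\Gamma$ is the fundamental group of a finite graph of finite groups. Every homomorphism from $\Gamma$ to a finite $p$-group factors through $\Gamma_p$. The images in $\Gamma_p$ of the vertex groups, edge groups and stable letters therefore form a splitting of $\Gamma_p$. So $\Gamma_p$ is virtually free, by Lemma~\ref{lem:vfree}, and the theorem applies. For the last statement, note that a finite nilpotent group is a quotient of $\Gamma$ if and only if each of its Sylow subgroups is.
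\end{proof}

For a finitely generated group basis $H$, the map $h\mapsto h-1$ identifies the abelianisation of $H$ with $I/I^2$. If $G$ is finite, then the isomorphism in Theorem~\ref{thm:main} is conjugation by a unit and so induces the identity on $I/I^2$. We end by showing that, for every $p$, this cannot be arranged in general.

Let $G$ be the free pro-$p$ product of $A:=\langle t\rangle\times\langle x\rangle$ and $\langle y\rangle$, where $t$ has order $p$ and $\langle x\rangle\cong\langle y\rangle\cong\ZZ_p$. This group has a splitting with one vertex group $\langle t\rangle$ and two loops, whose edge groups are $\langle t\rangle$ and $\{1\}$. It is therefore virtually free. Set
\begin{align*}
n:=\sum_{i=0}^{p-1}(y^{t^i}-1)\in I.
\end{align*}

\begin{prop}\label{prop:example}
The subgroup $H:=\langle t,x+n,y\rangle$ of $V$ is a group basis of $\ZZ_p[[G]]$, and no isomorphism $G\to H$ induces the identity on $I/I^2$.
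\end{prop}

\begin{proof}
The elements $x+n$ and $x-n$ lie in the pro-$p$ group $V$ and commute with $t$. So there are continuous endomorphisms $\phi_\pm$ of $\Lambda$ that fix $t$ and $y$ and send $x$ to $x\pm n$. Both fix $n$, and so they are mutually inverse. Hence $H=\phi_+(G)$ is a group basis.

Suppose $\theta:G\to H$ is an isomorphism inducing the identity on $I/I^2$. Then $\alpha:=\phi_-\circ\theta$ is an automorphism of $G$. Since $n\equiv p(y-1)$ modulo $I^2$, the image of $\alpha(x)$ in the abelianisation of $G$ is that of $xy^{-p}$.

On the other hand, by part (2) of Proposition~\ref{prop:trees}, $\alpha(t)$ is conjugate to a non-trivial element of $\langle t\rangle$. The centraliser of a non-trivial element of the free factor $A$ is contained in $A$~\cite[Theorem 9.1.12]{rz10}. As $\alpha(x)$ commutes with $\alpha(t)$, it is conjugate to an element of $A$. The homomorphism $G\to\langle y\rangle$ that is trivial on $A$ and fixes $y$ therefore sends $\alpha(x)$ to $1$. It also sends $\alpha(x)$ to $y^{-p}$, a contradiction.
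\end{proof}

\end{document}
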